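\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Op}{\mathsf{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Three-term relations between Borcherds products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\psi_1+\psi_2=1$ in Borcherds products of weight zero, which was proposed by S.~Ma in connection with Milnor $K$-theory. We prove that it has non-constant solutions for some lattice of signature $(2,n)$ if and only if $n\le14$. The upper bound is a case of a more general theorem: on an orthogonal Shimura variety of dimension at least $15$, of any level and over any totally real field, a non-constant function has at most two fibres supported on special divisors. Consequently, the complement of a special divisor in such a variety has no non-constant morphism to a hyperbolic curve. For relations between three holomorphic products without a common factor the sharp bound is $n\le6$.
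\end{abstract}

\section{Introduction}\label{sec:intro}
The subject of this paper is linear relations between three modular forms whose zeros and poles all lie on special divisors. We determine the dimensions in which such relations exist.

To be precise, fix a totally real field $F\subset\R$ and a quadratic space $(V,Q)$ over $F$. We assume that $V$ has signature $(2,n)$ at the given real embedding and is negative definite at the other ones. Let $\D$ be the associated Hermitian symmetric domain, of dimension $n$, and let $\Gamma\subset\mathrm{O}(V)$ be an arithmetic group preserving $\D$. Each vector $x\in V$ with $Q(x)<0$ defines a hyperplane $x^\perp\subset\D$. A divisor on $\D$ is called \emph{special} if all its components are hyperplanes of this kind. The main examples of modular forms with special divisor are the automorphic products of Borcherds \cite{Bo98}.

In small dimensions, linear relations between such forms are familiar. The first is Jacobi's identity $\theta_2^4+\theta_4^4=\theta_3^4$. The theta constants of genus two vanish exactly on Humbert surfaces, and they satisfy Riemann's relations of the shape
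$$\theta_a^2\theta_b^2\pm\theta_c^2\theta_d^2\pm\theta_e^2\theta_f^2=0 .$$
Many linear relations between products occur for $n=10$, on the moduli space of marked Enriques surfaces \cite{Ko}.

Recently S.~Ma \cite{Ma26} used Borcherds products of weight zero to construct symbols in the Milnor $K$-theory of the function field of $\Gamma\backslash\D$. This led him to ask \cite[\S4.1]{Ma26} which pairs of products satisfy the Steinberg relation
\begin{equation}\label{eq:steinberg}
\psi_1+\psi_2=1 .
\end{equation}
Our main result is that \eqref{eq:steinberg} has solutions in every dimension up to $14$ and in no higher dimension.

We state the result in geometric terms. By a \emph{modular function} we mean a $\Gamma$-invariant meromorphic function $\Psi$ on $\D$. If $\Psi$ is not constant, its \emph{fibre} over $a\in\C$ is the divisor of zeros of $\Psi-a$, and its fibre over $\infty$ is the divisor of poles. For a solution of \eqref{eq:steinberg} the fibres of $\psi_1$ over $0$, $1$ and $\infty$ are special.

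\begin{theorem}\label{thm:main}
Let $\Psi$ be a non-constant modular function for an arithmetic group $\Gamma$.
\begin{enumerate}
\item[(i)] If three fibres of $\Psi$ are special, then $n\le14$.
\item[(ii)] If four fibres of $\Psi$ are special, then $n\le8$.
\end{enumerate}
Conversely, for each $n$ with $1\le n\le14$ there is an even lattice of signature $(2,n)$ carrying non-constant Borcherds products $\psi_1,\psi_2$ of weight zero with $\psi_1+\psi_2=1$.
\end{theorem}

For holomorphic forms without a common factor the range is shorter.

\begin{theorem}\label{thm:hol}
Let $\Phi_1,\Phi_2,\Phi_3$ be non-zero holomorphic modular forms of the same positive weight with $\Phi_1+\Phi_2+\Phi_3=0$. Suppose that their divisors are special and have no common component. Then $n\le6$. Such a triple of Borcherds products exists for $n=6$.
\end{theorem}

Theorem \ref{thm:main} has the following consequences.

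\begin{corollary}\label{cor:indep}
Let $n\ge15$.
\begin{enumerate}
\item[(i)] Three pairwise non-proportional meromorphic modular forms of the same weight with special divisors are linearly independent.
\item[(ii)] If two modular functions with special divisors are multiplicatively independent modulo constants, then they are algebraically independent.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:curves}
Let $n\ge15$, let $\Gamma$ be torsion free, and let $Y\subset\Gamma\backslash\D$ be the complement of the images of finitely many hyperplanes $x^\perp$. Then every morphism from $Y$ to a smooth algebraic curve of negative Euler characteristic is constant, and $\pi_1(Y)$ has no non-abelian free quotient.
\end{corollary}

\begin{remark}
Nothing is assumed about the level, and we do not use any lattice that splits hyperbolic planes. The forms in the upper bounds need not be theta lifts, and the quotient $\Gamma\backslash\D$ may be compact. Corollary \ref{cor:curves} applies, for instance, to the moduli spaces of polarized K3 surfaces ($n=19$) and of smooth cubic fourfolds ($n=20$) with any sufficiently fine level structure.
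\end{remark}

\begin{remark}
The closest earlier result that we know concerns projective space. J.~V.~Pereira and S.~Yuzvinsky \cite{PY} proved that a pencil of hypersurfaces in $\PP^n$, with irreducible general member and with three members that are unions of hyperplanes, is a linear pullback of a pencil on $\PP^4$. We know of no earlier bound for the dimension in the modular setting. The link between maps to hyperbolic curves and free quotients of fundamental groups is due, for open varieties, to D.~Arapura \cite{Ar}.
\end{remark}

\begin{remark}
We do not list all solutions of \eqref{eq:steinberg} for $n\le14$, and we do not know whether the number $8$ in Theorem \ref{thm:main} is optimal. Our argument does not apply to ball quotients, where there is no singular weight.
\end{remark}

The proof of Theorem \ref{thm:main} compares a local bound with a global one. Colour each hyperplane by the special fibre that contains it. At a point where two colours meet, the normal vectors of the hyperplanes form a configuration of Sylvester--Gallai type, and by a theorem of M.~Edelstein and L.~M.~Kelly \cite{EK} they span a space of dimension at most $4$. Hence a subdomain of codimension $4$ that lies on hyperplanes of a single colour, and is cut out by them, meets no other colour. The quasi-pullback of $\Psi$ to it is then holomorphic. We choose the subdomain so that the weight of this form is at most $4\mu$, where $\mu$ is the least order of its zeros. On the other hand, we prove that the weight is at least $\mu$ times the singular weight $\frac{n-4}{2}-1$. The two inequalities give $n\le14$.

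Here is the plan of the paper. Section \ref{sec:forms} contains the facts on modular forms and Borcherds products that we use, and Section \ref{sec:pullback} reviews quasi-pullbacks. The local bound is proved in Section \ref{sec:local} and the bound for the weight in Section \ref{sec:weight}. In Section \ref{sec:descent} we construct the subdomain. Section \ref{sec:proof} contains the proofs of the upper bounds and of the corollaries. The existence statements are proved in the final section, starting from the following example.

\medskip
\noindent{\bf Example.}
Let $U$ be the hyperbolic plane and let $L=U\oplus U\oplus D_4(-1)\oplus E_8(-1)$. This lattice has signature $(2,14)$, and its discriminant group $\{0,a,b,c\}$ is isomorphic to $(\Z/2\Z)^2$. The functions
\begin{equation}\label{eq:example}
f_1=\frac{e_a-e_b}{\eta(\tau)^{12}},\qquad f_2=\frac{e_c-e_b}{\eta(\tau)^{12}}
\end{equation}
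are weakly holomorphic modular forms of weight $-6$ for the Weil representation of $L$. Their Borcherds products have weight zero and are determined up to factors of absolute value one. We will see that these factors can be chosen so that
$$\psi(f_1)+\psi(f_2)=1 .$$

\section{Modular forms and Borcherds products}\label{sec:forms}
Put $(x,y)=Q(x+y)-Q(x)-Q(y)$ and $V_\C=V\otimes_F\C$. The domain $\D$ is one of the two components of
$$\{[Z]\in\PP(V_\C)\;|\;(Z,Z)=0,\ (Z,\overline Z)>0\}.$$
The identity component $G$ of $\mathrm{SO}(V\otimes_F\R)$ acts transitively on $\D$. We may replace $\Gamma$ by a subgroup of finite index at any time, so we assume that $\Gamma\subset G$.

A \emph{meromorphic modular form of weight} $k\in\Z$ is a $\Gamma$-invariant meromorphic function $\Phi$ on the affine cone over $\D$ with $\Phi(tZ)=t^{-k}\Phi(Z)$. Its Petersson norm is the $\Gamma$-invariant function on $\D$ given by
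$$\|\Phi\|^2=|\Phi(Z)|^2\,(Z,\overline Z)^k .$$

Suppose that $n\ge3$. We use the following standard facts.
\begin{enumerate}
\item[(a)] The quotient $\Gamma\backslash\D$ is quasi-projective, and it is compact if $F\neq\Q$. Modular functions are rational functions on it. A holomorphic modular form is constant if its weight is zero and vanishes if its weight is negative. This follows from the Baily--Borel compactification \cite{BB}, whose boundary has codimension at least two.
\item[(b)] The abelianization of $\Gamma$ is finite, by Kazhdan's property (T) \cite{Ka}. Thus every character of $\Gamma$ is trivial on a subgroup of finite index.
\end{enumerate}
We say that a meromorphic form \emph{has a zero} if its divisor has a component of positive multiplicity. Applying (a) to the reciprocal of a form, we obtain the next lemma.

\begin{lemma}\label{lem:zero}
Let $n\ge3$. A non-zero meromorphic modular form of positive weight has a zero, and so does a non-constant modular function.
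\end{lemma}

Now let $F=\Q$, and let $L\subset V$ be an even lattice with dual $L'$. Write $\mathbf e(t)=e^{2\pi it}$ and $q=\mathbf e(\tau)$. The Weil representation $\rho_L$ acts on the space with basis $e_\gamma$, $\gamma\in L'/L$. For the standard generators $T$ and $S$ of the metaplectic group it is given by
\begin{equation}\label{eq:weil}
\begin{aligned}
\rho_L(T)e_\gamma&=\mathbf e(Q(\gamma))\,e_\gamma,\\
\rho_L(S)e_\gamma&=\frac{\mathbf e((n-2)/8)}{\sqrt{|L'/L|}}\sum_{\delta\in L'/L}\mathbf e(-(\gamma,\delta))\,e_\delta .
\end{aligned}
\end{equation}
Let $\Gamma_L$ be the group of isometries of $L$ that preserve $\D$ and act trivially on $L'/L$.

\begin{theorem}[{Borcherds \cite[Theorem 13.3]{Bo98}}]\label{thm:borcherds}
Let $f=\sum c_\gamma(m)q^me_\gamma$ be a weakly holomorphic modular form of weight $1-n/2$ for $\rho_L$ such that $c_\gamma(m)\in\Z$ for $m\le0$. There is a meromorphic modular form $\psi(f)$ of weight $c_0(0)/2$ for $\Gamma_L$, with a unitary multiplier system, whose divisor is special. Its order along $x^\perp$ is
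$$\sum_{t>0,\ tx\in L'}c_{tx}\bigl(Q(tx)\bigr).$$
If $c_0(0)=0$, then $-4\log|\psi(f)|$ is the regularized theta lift of $f$.
\end{theorem}

The last property determines a product of weight zero up to a constant of absolute value one. By (b), for $n\ge3$ such a product is a modular function for a subgroup of finite index. So is the quotient of any two products of the same weight, even if they come from different lattices in $V$. Therefore Theorem \ref{thm:main} applies to all Borcherds products of weight zero, and to such quotients.

\section{Quasi-pullbacks}\label{sec:pullback}
This section describes the restriction of a form with special divisor to a subdomain. The construction goes back to \cite{Bo95} and \cite{BKPS}.

We call an $F$-subspace $W\subset V$ \emph{negative} if $W\otimes_F\R$ is negative definite. In this case
$$\D_W=\D\cap\PP(W^\perp\otimes_F\C)$$
is the symmetric domain of $W^\perp$ and has dimension $n-\dim W$. The subgroup $\Gamma_W\subset\Gamma$ that fixes $W$ pointwise is an arithmetic subgroup of $\mathrm O(W^\perp)$. The hyperplanes of Section \ref{sec:intro} are the subdomains $\D_\ell$ for negative lines $\ell$.

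The hyperplane $\D_\ell$ contains $\D_W$ if and only if $\ell\subset W$. If $\ell\not\subset W$, then $\D_\ell$ meets $\D_W$ if and only if $W+\ell$ is negative. The intersection is then transversal and equal to $\D_{W+\ell}$.

Let $\Phi\neq0$ be a meromorphic modular form of weight $k$ with special divisor $\sum_\ell m(\ell)\,\D_\ell$. A divisor is locally finite, so for negative $W$ the sum
$$m(W)=\sum_{\ell\subset W}m(\ell)$$
has finitely many non-zero terms. Choose a generator $x_\ell$ of each line and define
$$\Phi_W=\Bigl(\Phi(Z)\prod_{\ell\subset W}(x_\ell,Z)^{-m(\ell)}\Bigr)\Big|_{\D_W}.$$

\begin{lemma}\label{lem:pullback}
The function $\Phi_W$ is a non-zero meromorphic modular form of weight $k+m(W)$ for $\Gamma_W$, and its divisor is special. If $W'\supset W$ is negative and $\dim W'=\dim W+1$, then the order of $\Phi_W$ along $\D_{W'}$ is $m(W')-m(W)$.
\end{lemma}
\begin{proof}
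The function in brackets is invariant under $\Gamma_W$ and homogeneous of degree $-k-m(W)$. Its divisor is $\sum_{\ell\not\subset W}m(\ell)\D_\ell$, and no component of this divisor contains $\D_W$. So the restriction is defined and non-zero. The components that cut $\D_W$ along $\D_{W'}$ are those with $\ell\subset W'$ and $\ell\not\subset W$, and each of them does so transversally.
\end{proof}

\section{Coloured configurations of lines}\label{sec:local}
Throughout this section $\Psi$ is a non-constant modular function with $r$ special fibres $Z_1,\dots,Z_r$, where $r=3$ or $r=4$. Write
$$Z_i=\sum_{\ell\in A_i}m_i(\ell)\,\D_\ell,\qquad m_i(\ell)>0 .$$
The sets of lines $A_1,\dots,A_r$ are disjoint. The elements of their union are called \emph{coloured} lines, and those of $A_i$ have \emph{colour} $i$. For a negative subspace $W$ put
$$d_i(W)=\sum_{\ell\in A_i,\ \ell\subset W}m_i(\ell).$$
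We say that $W$ is \emph{mixed} if it contains lines of two different colours.

\begin{lemma}\label{lem:degrees}
If $W$ is a mixed negative subspace, then $d_1(W)=\dots=d_r(W)$. In particular, $W$ contains lines of all $r$ colours.
\end{lemma}
\begin{proof}
We may assume that $d_1(W)$ and $d_2(W)$ are positive, and it suffices to compare them with $d_3(W)$. By local finiteness there is a point $z\in\D_W$ that lies on $\D_\ell$, for a coloured line $\ell$, only when $\ell\subset W$. Near $z$ write $\Psi=g/h$ with coprime holomorphic germs $g$ and $h$. The fibre over $a$ has the local equation $g-ah$, or $h$ if $a=\infty$. Hence $Z_1,Z_2,Z_3$ have local equations $g_1,g_2,g_3$ with
\begin{equation}\label{eq:local}
g_1+g_2+g_3=0 .
\end{equation}
Since $g_1$ and $g_2$ vanish at $z$, so does $g_3$.

Let $P_i$ be the homogeneous term of lowest degree in the Taylor series of $g_i$ at $z$. It is a product of $d_i(W)>0$ linear forms, which define the tangent spaces of the hyperplanes of colour $i$ through $z$. Distinct hyperplanes through $z$ are transversal, so $P_1,P_2,P_3$ are pairwise coprime. By \eqref{eq:local}, those $P_i$ that have the least degree add up to zero. This is impossible for one of them, and also for two, since they are coprime and not constant. Therefore all three have the same degree.
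\end{proof}

Part (i) of the next lemma is the theorem of Edelstein and Kelly \cite{EK}. Its relevance to three-term identities between products of linear forms is known from the theory of arithmetic circuits \cite{DS,KS}. Part (ii) is an adaptation of Kelly's proof of the Sylvester--Gallai theorem. We include both proofs, since they are short.

\begin{lemma}\label{lem:EK}
Let a real vector space $E$ be spanned by a finite set of lines, each of which has one of $r$ colours. Suppose that at least two colours occur, and that every plane containing lines of two colours contains lines of all $r$ colours.
\begin{enumerate}
\item[(i)] If $r=3$, then $\dim E\le4$.
\item[(ii)] If $r=4$, then $\dim E\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $\dim E\ge5$, and fix a plane $P$ containing all three colours. The images in $E/P$ of the lines not contained in $P$ span a space of dimension at least $3$. By the Sylvester--Gallai theorem, some plane in $E/P$ contains exactly two of these images. Let $P_1,P_2\supset P$ be their preimages. Then every coloured line in $P_1+P_2$ lies in $P_1$ or in $P_2$.

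Take coloured lines $\ell_1\subset P_1$ and $\ell_2\subset P_2$ that do not lie in $P$. The plane $\ell_1+\ell_2$ meets $P_1$ in $\ell_1$ and $P_2$ in $\ell_2$. It contains no third coloured line, so $\ell_1$ and $\ell_2$ have the same colour. It follows that all coloured lines in $P_1$ outside $P$ have the same colour. Now let $\ell\subset P$ have a different colour from $\ell_1$. The plane $\ell+\ell_1\subset P_1$ meets $P$ only in $\ell$, and it contains a line of the third colour. This is a contradiction.

(ii) Regard the lines as points of a Euclidean affine chart of $\PP(E)$ that contains all of them. Call a straight line in this chart mixed if it passes through points of two colours. If $\dim E\ge3$, there are pairs $(p,\Lambda)$ consisting of a coloured point $p$ and a mixed straight line $\Lambda$ not passing through $p$. Choose such a pair with $\mathrm{dist}(p,\Lambda)$ minimal.

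On $\Lambda$ there are three points whose colours differ from that of $p$. Two of them lie on the same closed half-line starting at the foot of the perpendicular from $p$. Call the nearer one $p'$ and the farther one $p''$. The straight line through $p$ and $p''$ is mixed and does not contain $p'$. Its distance from $p'$ is less than $\mathrm{dist}(p,\Lambda)$, a contradiction.
\end{proof}

From now on we put
\begin{equation}\label{eq:rho}
\varrho=4\quad\text{if } r=3,\qquad\qquad\varrho=2\quad\text{if } r=4 .
\end{equation}

\begin{lemma}\label{lem:rank}
A mixed negative subspace $W$ that is spanned by coloured lines has dimension at most $\varrho$.
\end{lemma}
\begin{proof}
There are finitely many coloured lines in $W$. Two of them of different colours span a mixed negative plane, which contains all $r$ colours by Lemma \ref{lem:degrees}. So Lemma \ref{lem:EK} applies to $E=W\otimes_F\R$.
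\end{proof}

\section{A lower bound for the weight}\label{sec:weight}
A non-constant holomorphic modular form has weight at least $n/2-1$; see \cite{Bo95}. This \emph{singular weight} is also the first positive point of the Wallach set \cite{Wa}. The goal of this section is to show that the bound can be multiplied by the least order of vanishing.

\begin{theorem}\label{thm:weight}
Let $n\ge5$, and let $\Phi\ne0$ be a holomorphic modular form of weight $d>0$ with special divisor. If every component of the divisor has multiplicity at least $\mu>0$, then
$$d\ \ge\ \mu\Bigl(\frac n2-1\Bigr).$$
\end{theorem}

When $\Phi$ is the $\mu$-th power of a form, this is the classical bound. In general we apply the positivity behind Wallach's theorem to a multivalued power $\Phi^s$. We need three lemmas. In all of them $\Phi$ is as in the theorem, $s>0$ is real, and
$$k=sd,\qquad u=\|\Phi\|^{2s}.$$

\begin{lemma}\label{lem:L1}
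If $k<n/2$, then $u$ is integrable over $\Gamma\backslash\D$.
\end{lemma}
\begin{proof}
If $F\ne\Q$, the quotient is compact. Let $F=\Q$. As $n\ge5$, the space $V$ is the orthogonal sum of two hyperbolic planes and a negative definite space $V_0$ of dimension $n-2$. Put $Q_0=-Q|_{V_0}$. In the corresponding tube model the points of $\D$ are $z=x+iy$, where $y=(y_1,y_2,y_0)\in\R^2\times(V_0\otimes\R)$ lies in the cone
$$C=\{y\;|\;y_2>0,\ N(y)>0\},\qquad N(y)=y_1y_2-Q_0(y_0).$$
The invariant measure is $N(y)^{-n}dx\,dy$. The form $\Phi$ becomes a holomorphic function $\phi(z)$, and $\|\Phi\|^2$ is a constant multiple of $|\phi|^2N(y)^d$. We use the coordinates $t,y_2,v$ defined by
$$y=t\,(1,0,0)+y_2\,(Q_0(v),1,v).$$
In these coordinates $N(y)=ty_2$ and $dy=y_2^{\,n-2}\,dt\,dy_2\,dv$.

A Siegel set $\mathfrak S$ is given by the conditions that $x$ and $v$ lie in compact sets and that $y_2\ge c$, $t\ge cy_2$, for some $c>0$. By reduction theory \cite{Bor}, finitely many translates of such a set by rational elements of $G$ cover $\Gamma\backslash\D$. The corresponding translates of $\Phi$ are modular forms for other arithmetic groups. So it suffices to show that $u$ is integrable over $\mathfrak S$.

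On $\mathfrak S$ we have $y\in y'+\overline C$, where $y'=c^2(1,0,0)+c\,(Q_0(v),1,v)$ stays in a compact subset of $C$. By the Koecher principle the Fourier series of $\phi$ involves only frequencies in $\overline C$. It converges absolutely and locally uniformly, so $\phi$ is bounded on $\mathfrak S$. Thus $\int_{\mathfrak S}u$ is bounded by a constant multiple of
$$\int_c^\infty\!\!\int_{cy_2}^\infty(ty_2)^{k-n}\,y_2^{\,n-2}\,dt\,dy_2=\mathrm{const}\cdot\int_c^\infty y_2^{\,2k-n-1}\,dy_2 .$$
This is finite for $k<n/2$.
\end{proof}

\begin{lemma}\label{lem:operator}
There is a $G$-invariant differential operator $\Op$ of order four on $\D$, with real coefficients, such that $\Op u\ge0$ outside the zeros of $\Phi$ and
$$\Op1=8nk\Bigl(k+1-\frac n2\Bigr).$$
\end{lemma}
\begin{proof}
Choose real coordinates on $V\otimes_F\R$ in which $(Z,Z)=Z_1^2+Z_2^2-Z_3^2-\dots-Z_{n+2}^2$. For $w\in\C^n$ write $w\cdot w=\sum w_j^2$ and put
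$$Z(w)=\bigl(1+w\cdot w,\ i(1-w\cdot w),\ 2w\bigr).$$
We choose the coordinates so that $o=[Z(0)]$ lies in $\D$. Then $w$ is a holomorphic chart around $o$, and
$$(Z(w),\overline{Z(w)})=2h(w),\qquad h(w)=1-2|w|^2+|w\cdot w|^2 .$$
The stabilizer of $o$ in $G$ acts by $w\mapsto e^{i\theta}Aw$ with $A\in\mathrm{SO}(n)$. It preserves $h$ and the real operator $\Box\overline\Box$, where $\Box=\sum\partial^2/\partial w_j^2$. Therefore the formula
$$(\Op\varphi)(go)=\Box\overline\Box\,\bigl(h^{-k}\cdot(\varphi\circ g)\bigr)\big|_{w=0},\qquad g\in G,$$
defines a $G$-invariant operator with real coefficients.

If $\Phi$ does not vanish at $go$, then $\Phi(gZ(w))^s$ has a holomorphic branch $f$ near $w=0$. We have $u\circ g=2^k|f|^2h^k$, so that
$$(\Op u)(go)=2^k\,|\Box f(0)|^2\ge0 .$$
Finally, the terms of degree four in the Taylor series of $h^{-k}$ are
$$2k(k+1)\,|w|^4-k\,|w\cdot w|^2 .$$
Since $\Box\overline\Box\,|w|^4=4n$ and $\Box\overline\Box\,|w\cdot w|^2=4n^2$, we get $\Op1=8nk(k+1)-4n^2k$.
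\end{proof}

\begin{lemma}\label{lem:distribution}
If $s\mu>1$, then $\Op u\ge0$ on all of $\D$ in the sense of distributions.
\end{lemma}
\begin{proof}
On a small coordinate ball we have $u=u_0\prod_j|\lambda_j|^{2a_j}$. Here $u_0$ is smooth, the $\lambda_j$ are finitely many local equations of hyperplanes, and $a_j\ge s\mu>1$. For $0<\varepsilon\le1$ put
$$r_j=(|\lambda_j|^2+\varepsilon)^{1/2},\qquad u_\varepsilon=u_0\prod_jr_j^{\,2a_j}.$$
A derivative of order $\nu$ of $r_j^{2a_j}$ is $O(r_j^{2a_j-\nu})$, uniformly in $\varepsilon$. By the Leibniz rule, every derivative of $u_\varepsilon$ of order at most four is bounded by
$$\mathrm{const}\cdot\Bigl(1+\sum_jr_j^{\,2a_j-4}\Bigr)\le\mathrm{const}'\cdot\Bigl(1+\sum_j|\lambda_j|^{2a_j-4}\Bigr),$$
with constants independent of $\varepsilon$. The right hand side is integrable, because $d\lambda_j\ne0$ and $2a_j-4>-2$. By dominated convergence, $u_\varepsilon\to u$ in $L^1$, and $\Op u_\varepsilon$ converges in $L^1$ to the function that equals $\Op u$ outside the zeros of $\Phi$. This function therefore represents the distribution $\Op u$. It is non-negative by Lemma \ref{lem:operator}.
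\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Suppose that $d<\mu(n/2-1)$. Then we can choose $s$ with $s\mu>1$ and $0<k<n/2-1$. For this choice $\Op1<0$.

Let $\varphi\ge0$ be a smooth function on $\D$ with compact support and integral one. Let $\Op^*$ be the formal adjoint of $\Op$ for the invariant measure $dz$. By Lemma \ref{lem:distribution} and the invariance of $\Op$, for each $g\in G$ we have
\begin{equation}\label{eq:positive}
\int_\D u(gz)\,(\Op^*\varphi)(z)\,dz\ \ge\ 0 .
\end{equation}
The integral $I=\int_{\Gamma\backslash G}u(gz)\,dg$ does not depend on $z$. It is positive, and it is finite by Lemma \ref{lem:L1}. We integrate \eqref{eq:positive} over $\Gamma\backslash G$ and apply Fubini's theorem. This gives
$$0\le I\int_\D\Op^*\varphi\,dz=I\int_\D(\Op1)\,\varphi\,dz=I\cdot\Op1<0,$$
a contradiction.
\end{proof}

\section{Descent argument}\label{sec:descent}
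We return to the notation of Section \ref{sec:local}. After a M\"obius transformation we may assume that $Z_1$ is the divisor of zeros of $\Psi$ and $Z_2$ is its divisor of poles. The function $m$ of Section \ref{sec:pullback} is then $d_1-d_2$. Our aim is to find a subdomain on which the quasi-pullback of $\Psi$ is holomorphic and has small weight compared with the orders of its zeros.

We call a negative subspace \emph{pure} if it is spanned by lines of colour $1$ and contains no line of another colour. The zero subspace is pure. For pure $W$ the form $\Psi_W$ has weight $d_1(W)$, which is positive if $W\ne0$.

\begin{lemma}\label{lem:pure}
Let $W$ be pure with $n-\dim W\ge3$. The zeros of $\Psi_W$ are exactly the divisors $\D_{W'}$, where $W'\supset W$ is pure and $\dim W'=\dim W+1$. The order along $\D_{W'}$ is $d_1(W')-d_1(W)$, and there is at least one zero.
\end{lemma}
\begin{proof}
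By Lemma \ref{lem:pullback}, for every negative $W'\supset W$ of one dimension more, the order along $\D_{W'}$ is
$$d_1(W')-d_2(W')-d_1(W).$$
If $W'$ is pure, this equals $d_1(W')-d_1(W)>0$. Conversely, suppose that the order is positive. Then $W'$ contains a line of colour $1$ outside $W$, so it is spanned by lines of colour $1$. Moreover $d_1(W')\ne d_2(W')$, so $W'$ is not mixed, by Lemma \ref{lem:degrees}. Hence $W'$ is pure. A zero exists by Lemma \ref{lem:zero}.
\end{proof}

For $W$ as in the lemma, let $\mu(W)\ge1$ be the least order of a zero of $\Psi_W$.

\begin{lemma}\label{lem:monotone}
Let $W\subset W'$ be pure, with $\dim W'=\dim W+1$ and $n-\dim W'\ge3$. Then $\mu(W')\ge\mu(W)$.
\end{lemma}
\begin{proof}
Let $W''\supset W'$ be pure with $\dim W''=\dim W'+1$. Choose a line $\ell\subset W''$ of colour $1$ outside $W'$. The subspace $W+\ell$ is pure, and $(W+\ell)\cap W'=W$. So each line of $W+\ell$ outside $W$ is a line of $W''$ outside $W'$. Therefore
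$$d_1(W'')-d_1(W')\ \ge\ d_1(W+\ell)-d_1(W)\ \ge\ \mu(W).\qedhere$$
\end{proof}

These two lemmas and the local bound lead to the following result.

\begin{theorem}\label{thm:descent}
Let $\varrho$ be as in \eqref{eq:rho}, and suppose that $n\ge\varrho+3$. There is a pure subspace $W$ of dimension $\varrho$ such that
\begin{enumerate}
\item[(i)] the form $\Psi_W$ is holomorphic;
\item[(ii)] its weight satisfies $0<d_1(W)\le\varrho\,\mu(W)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Start with $W_0=0$. Given $W_j$ with $j<\varrho$, use Lemma \ref{lem:pure} to choose a pure subspace $W_{j+1}\supset W_j$ of dimension $j+1$ with
$$d_1(W_{j+1})-d_1(W_j)=\mu(W_j).$$
Put $W=W_\varrho$. By Lemma \ref{lem:monotone},
$$0<d_1(W)=\mu(W_0)+\dots+\mu(W_{\varrho-1})\le\varrho\,\mu(W).$$
This proves (ii).

A pole of $\Psi_W$ would lie along $\D_{W+\ell}$ for a line $\ell$ of colour $2$ such that $W+\ell$ is negative. This subspace would be mixed, spanned by coloured lines, and of dimension $\varrho+1$. Lemma \ref{lem:rank} excludes this, which proves (i).
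\end{proof}

\section{Proof of Theorems 1 and 2}\label{sec:proof}
Here we prove the upper bounds and deduce the corollaries. The existence statements are left to Section \ref{sec:examples}.

\begin{proof}[Proof of the bounds in Theorem \ref{thm:main}]
Let $\Psi$ have $r\in\{3,4\}$ special fibres. Both assertions say that $n\le3\varrho+2$. We may assume that $n\ge\varrho+5$, since otherwise there is nothing to prove.

Let $W$ be the subspace given by Theorem \ref{thm:descent}. The form $\Psi_W$ is holomorphic of positive weight on a domain of dimension $n-\varrho\ge5$. Its divisor is special, with all multiplicities at least $\mu(W)$. Theorems \ref{thm:weight} and \ref{thm:descent} give
\begin{equation}\label{eq:final}
\mu(W)\Bigl(\frac{n-\varrho}{2}-1\Bigr)\ \le\ d_1(W)\ \le\ \varrho\,\mu(W).
\end{equation}
Hence $n\le3\varrho+2$.
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{thm:hol}]
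Suppose that $n\ge7$. The divisors of the $\Phi_i$ are non-empty by Lemma \ref{lem:zero}. No two of them have a common component, since it would be a component of the third. So $\Psi=-\Phi_1/\Phi_2$ is not constant, and its fibres over $0$, $\infty$ and $1$ are the divisors of $\Phi_1$, $\Phi_2$ and $\Phi_3$.

Let $\ell$ be a line of colour $1$. The restriction of $\Phi_2$ to $\D_\ell$ is a non-zero form of positive weight, so it has a zero. Thus there is a mixed negative plane. Among the mixed negative subspaces spanned by coloured lines, choose one, $W$, of maximal dimension. Lemma \ref{lem:rank} gives $\dim W\le4$, so $\dim\D_W\ge3$.

By maximality, a hyperplane of colour $1$ either contains $\D_W$ or is disjoint from it. Hence the form $(\Phi_1)_W$ has no zero. Its weight is positive by Lemma \ref{lem:pullback}, and this contradicts Lemma \ref{lem:zero}.
\end{proof}

For the corollaries we take $\Gamma$ torsion free and put $X=\Gamma\backslash\D$. By fact (b) of Section \ref{sec:forms} we have $H^1(X,\C)=0$. The first cohomology of a smooth compactification of $X$ injects into that of $X$, and it is a birational invariant. Hence
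\begin{equation}\label{eq:b1}
H^1(\overline X,\C)=0\quad\text{for every smooth projective model $\overline X$ of $X$.}
\end{equation}
In particular, $X$ has no dominant rational map to a curve of positive genus.

\begin{proof}[Proof of Corollary \ref{cor:indep}]
(i) In a linear relation between the three forms no coefficient can vanish, so we may write it as $\Phi_1+\Phi_2+\Phi_3=0$. The function $\Psi=-\Phi_1/\Phi_2$ is not constant, and both $\Psi$ and $\Psi-1=\Phi_3/\Phi_2$ have special divisors. This contradicts Theorem \ref{thm:main}.

(ii) Let $\Psi_1,\Psi_2$ be algebraically dependent non-constant modular functions with special divisors. They generate the function field of a curve, which has genus zero by \eqref{eq:b1}. So $\Psi_j=R_j(\Psi)$ for a modular function $\Psi$ and rational functions $R_1,R_2$. If $a\in\PP^1(\C)$ is a zero or a pole of $R_j$, then each component of the fibre of $\Psi$ over $a$ is a component of the divisor of $\Psi_j$. This fibre is therefore special. By Theorem \ref{thm:main} there are at most two such points $a$, and we may move them to $0$ and $\infty$. Then $\Psi_1$ and $\Psi_2$ are constant multiples of powers of $\Psi$.
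\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curves}]
Suppose that $Y$ has a non-constant morphism to a smooth curve of negative Euler characteristic. By \eqref{eq:b1} the curve is $\PP^1$ with at least three points removed. The morphism is then a modular function whose fibres over these points lie in the preimage of $X\setminus Y$. They are special, contrary to Theorem \ref{thm:main}.

Next suppose that $\pi_1(Y)$ maps onto a free group of rank two. Then $H^1(Y,\Z)$ contains two linearly independent classes whose cup product is zero. Let $\overline Y$ be a smooth projective compactification of $Y$ whose boundary has normal crossings. The residues of a class in $H^1(Y,\Z)$ form a homologically trivial divisor on $\overline Y$. By \eqref{eq:b1} a multiple of this divisor is principal, and a class is determined by its residues. So, after passing to multiples, our two classes are represented by $\frac1{2\pi i}\,d\log\Psi_1$ and $\frac1{2\pi i}\,d\log\Psi_2$, where $\Psi_1,\Psi_2$ are units on $Y$.

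These units have special divisors and are multiplicatively independent modulo constants. Global logarithmic forms on $\overline Y$ inject into the cohomology of $Y$ \cite[3.2.13--3.2.14]{De}. Hence $d\log\Psi_1\wedge d\log\Psi_2=0$, and $\Psi_1,\Psi_2$ are algebraically dependent. This contradicts Corollary \ref{cor:indep}.
\end{proof}

\section{Examples}\label{sec:examples}
In this section we show that the numbers $14$ and $6$ cannot be lowered, and we verify the example from the introduction. Let
$$L=U\oplus U\oplus D_4(-1)\oplus M,$$
where $M=E_8(-1)$ or $M=0$. The signature is $(2,14)$ or $(2,6)$, respectively. We realize $D_4$ as the set of vectors in $\Z^4$ with even coordinate sum. Write $L'/L=\{0,a,b,c\}$, where $c$ is the class of the unit vectors of $\Z^4$. For distinct non-zero classes $\gamma,\delta$ we have
$$Q(\gamma)\equiv\tfrac12,\qquad(\gamma,\delta)\equiv\tfrac12\pmod\Z .$$
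For $\gamma\ne0$ let $R_\gamma$ be the set of $x\in\gamma+L$ with $Q(x)=-1/2$. These vectors are primitive in $L'$. Let $H_\gamma$ be the sum of the hyperplanes $x^\perp$ over the pairs $\pm x\in R_\gamma$.

\begin{lemma}\label{lem:relation}
Let $\Psi_1,\Psi_2$ be meromorphic functions on $\D$ that transform under $\Gamma_L$ by characters and have the divisors $H_a-H_b$ and $H_c-H_b$. Then $\Psi_1=\alpha+\beta\Psi_2$ for some non-zero constants $\alpha$ and $\beta$.
\end{lemma}
\begin{proof}
Let $x\in R_c$. The reflection $\sigma_x(y)=y+2(x,y)x$ preserves $L$ and fixes $x^\perp$ pointwise. For $y\in R_a\cup R_b$ the integer $2(x,y)$ is odd, so $\sigma_x$ interchanges $R_a$ and $R_b$. Hence $H_a$ and $H_b$ cut out the same divisor on $x^\perp$. The restriction of $\Psi_1$ to $x^\perp$ has neither zeros nor poles, so it is a non-zero constant by facts (a) and (b) of Section \ref{sec:forms}.

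We claim that this constant does not depend on $x$. Let $e$ be one of the two standard isotropic basis vectors of the first copy of $U$. For $v\in L_1=U\oplus D_4(-1)\oplus M$ consider the Eichler transvection
$$t(e,v)(y)=y-(v,y)\,e+(e,y)\,v-Q(v)\,(e,y)\,e .$$
The map $v\mapsto t(e,v)$ is a homomorphism from $L_1$ to $\Gamma_L$. The lattice $L_1$ is generated by the vectors of $U\oplus M$ and the roots of $D_4(-1)$. Each such $v$ is orthogonal to a unit vector $x\in R_c$. Then $t(e,v)$ preserves $x^\perp$, on which $\Psi_1$ is a non-zero constant, so the character of $\Psi_1$ is trivial on $t(e,v)$. Thus $\Psi_1$ is invariant under all these transvections.

By Eichler's criterion \cite[Proposition 3.3]{GHS}, the group they generate acts transitively on the primitive vectors of $L'$ with a given norm and a given class in $L'/L$. In particular it acts transitively on $R_c$, and the claim follows.

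Let $\alpha$ be the value of $\Psi_1$ on $H_c$. The function $(\Psi_1-\alpha)/\Psi_2$ has no poles and is invariant under a subgroup of finite index. It is therefore a constant $\beta$, and $\beta\ne0$ because $\Psi_1$ is not constant.
\end{proof}

\noindent{\bf Dimension 14.}
Take $M=E_8(-1)$. Formula \eqref{eq:weil} shows that both $\rho_L(T)$ and $\rho_L(S)$ act by $-1$ on the vectors $e_a-e_b$ and $e_c-e_b$. Since
$$\eta(\tau+1)^{12}=-\eta(\tau)^{12},\qquad\eta(-1/\tau)^{12}=-\tau^6\eta(\tau)^{12},$$
the functions $f_1,f_2$ of \eqref{eq:example} are modular of weight $-6=1-14/2$. Their principal parts are $q^{-1/2}(e_a-e_b)$ and $q^{-1/2}(e_c-e_b)$, and they have no constant terms. By Theorem \ref{thm:borcherds} the products $\psi(f_1)$ and $\psi(f_2)$ have weight zero and divisors $H_a-H_b$ and $H_c-H_b$. Lemma \ref{lem:relation} gives
$$\psi(f_1)=\alpha+\beta\,\psi(f_2).$$

For $x\in R_c$ the reflection $\sigma_x$ sends $f_1$ to $-f_1$, so it changes the sign of the theta lift $-4\log|\psi(f_1)|$. Hence $|\psi(f_1)|=1$ on $H_c$, that is, $|\alpha|=1$. In the same way $|\psi(f_2)|=1$ on $H_a$, where $\psi(f_1)$ vanishes. So $|\beta|=1$ as well. Thus
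$$\psi_1=\alpha^{-1}\psi(f_1),\qquad\psi_2=-\beta\alpha^{-1}\psi(f_2)$$
are again Borcherds products of $f_1$ and $f_2$, and they satisfy $\psi_1+\psi_2=1$.

In this example both inequalities in \eqref{eq:final} are equalities. The descent of Section \ref{sec:descent} ends with a holomorphic form of singular weight $4$ on a domain of dimension $10$.

\medskip
\noindent{\bf Dimensions below 14.}
Let $1\le n\le13$. In the previous example choose a point $z\notin H_a\cup H_b\cup H_c$ with $d\psi_1(z)\ne0$. The tangent space at $z$ is the complexification of the real negative definite space orthogonal to $z$. So this space has a subspace $W$ of dimension $14-n$ such that $d\psi_1(z)$ does not vanish on the tangent space of $\D_W$.

After a small perturbation of $W$ and $z$ we may assume that $W$ is rational. Then $\D_W$ is not contained in $H_a\cup H_b\cup H_c$. The restrictions of $\psi_1$ and $\psi_2$ to $\D_W$ are not constant, and their sum is $1$.

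By the see-saw identity \cite[\S4]{Vi} (see also \cite{Ma19}), the restriction to $\D_W$ of the theta lift of $f_j$ is the theta lift, for the lattice $L\cap W^\perp$, of the contraction of $f_j$ with the theta series of $L\cap W$. This contraction has integral coefficients. Its constant term at $e_0$ is zero, because $W$ contains no vector of $R_a\cup R_b\cup R_c$. Hence the restrictions are Borcherds products of weight zero for a lattice of signature $(2,n)$. The proof of Theorem \ref{thm:main} is complete.

\medskip
\noindent{\bf Dimension 6.}
Take $M=0$. The products that we need belong to V.~Gritsenko's series of reflective forms \cite{Gr}, and they can be obtained as follows. By Borcherds' duality theorem \cite[Theorem 3.1]{Bo99}, the obstructions to prescribing the principal part of a form of weight $-2$ for $\rho_L$ are the cusp forms of weight $4$ for the dual representation. The components of such a cusp form lie in $S_4(\Gamma(2))=0$. So for each $\gamma\ne0$ there is a form $f_\gamma$ of weight $-2$ with principal part $q^{-1/2}e_\gamma$.

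To find its constant term, we use the vector valued theta series of $D_4$,
$$\Theta=(1+\cdots)\,e_0+(8q^{1/2}+\cdots)(e_a+e_b+e_c).$$
Its normalized Serre derivative
$$E_2\Theta-6\,q\frac{d\Theta}{dq}=(1+\cdots)\,e_0+(-16q^{1/2}+\cdots)(e_a+e_b+e_c)$$
has weight $4$ for the dual representation. The pairing of this form with $f_\gamma$ is a weakly holomorphic form of weight $2$ for $\mathrm{SL}_2(\Z)$, so its constant term vanishes. It follows that $f_\gamma$ has constant term $16\,e_0$.

By Theorem \ref{thm:borcherds}, $\psi(f_\gamma)$ is holomorphic of weight $8$ with divisor $H_\gamma$. We apply Lemma \ref{lem:relation} to $\psi(f_a)/\psi(f_b)$ and $\psi(f_c)/\psi(f_b)$ and obtain
$$\psi(f_a)-\alpha\,\psi(f_b)-\beta\,\psi(f_c)=0 .$$
The divisors $H_a,H_b,H_c$ have no common component. This completes the proof of Theorem \ref{thm:hol}.

\end{document}
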